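\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\CP}{\mathcal P}
\newcommand{\CM}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ot}{\otimes}
\newcommand{\spp}{\mathsf p}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\SA}{\mathsf A}
\newcommand{\SB}{\mathsf B}
\newcommand{\SC}{\mathsf C}
\newcommand{\SR}{\mathsf R}
\newcommand{\SV}{\mathsf V}
\newcommand{\SX}{\mathsf X}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the fusion of light fields in the modular double\\
and the braid group representations of quantum Teichm\"uller theory}
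\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\centerline{\bf Abstract}
{\small We decompose tensor products involving the complementary series of the
modular double of $\mathcal U_q(\mathfrak{sl}(2,\BR))$, for all central charges
$c>1$. The result is the fusion rule predicted for light Virasoro fields,
discrete terms included. It follows that the braid group representations of
quantum Teichm\"uller theory with cone points can have infinite-dimensional
irreducible subrepresentations. We also show that for $c$ close to $1$ these
representations are not tempered, even for ordinary punctures.}
\end{quote}

\tableofcontents

\section{Introduction}

The modular double of $\mathcal U_q(\mathfrak{sl}(2,\BR))$ \cite{F} governs the
fusion of Virasoro representations with central charge $c=1+6Q^2$, where
$Q=b+b^{-1}$ and $q=e^{\pi ib^2}$. Its principal series $\CP_\al$,
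$\al\in Q/2+i\BR$, is closed under tensor products for real $b$ \cite{PT}. This
series accounts for the conformal weights $h=\al(Q-\al)\geq(c-1)/24$. The other
unitary Virasoro modules with $h>0$, the \emph{light} ones, have $0<\al<Q/2$.
They correspond to a complementary series of the modular double, and to cone
points in Teichm\"uller theory.

There is a long-standing prediction for the fusion of light fields. When Liouville
correlation functions are continued to small $\al_1,\al_2$, poles cross the contour
of integration and produce discrete terms at $\al_1+\al_2+mb$ \cite{ZZ,T}. These
are the Regge trajectories of ``Virasoro mean field theory'' \cite{CGMP,Ku}.
Analytic continuation alone does not show that the terms so obtained form the
complete spectrum of a unitary, associative tensor product.

The closest rigorous result is Ruijsenaars' Hilbert space theory of his
hypergeometric transform \cite{Ru}. It includes bound states, and its kernel is
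related to the modular double \cite{vdB}, but it concerns a single difference
operator rather than tensor products. The recent probabilistic construction of
unitary mapping class group representations on conformal blocks \cite{BGKRX}
imposes Seiberg bounds, which exclude the discrete terms. We know of no earlier
decomposition of the tensor product of two complementary series.

Theorem \ref{main} gives this decomposition, both for real $b$ ($c\geq25$) and for
$|b|=1$ ($1<c\leq25$). We start from the idea of Nidaiev and Teschner \cite{NT}.
The co-product is conjugation by a flip, and removing the flip leaves a spectral
problem in one variable, that of a geodesic length operator. In \cite{NT} this
operator is then brought to Kashaev's standard form \cite{Ka} by a further product
of quantum dilogarithms. For two light weights that product is no longer unitary.
Our observation is that it can be avoided. The one-variable problem has two total
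families of elementary vectors, and all scalar products that we need between them
are values of one beta integral. Completeness and the discrete terms then come out
together.

Two applications concern the braid groups. Some of their representations with light
weights contain infinite-dimensional irreducible subrepresentations (Theorem
\ref{irred}). As $c\to1$ the representations acquire almost invariant vectors
(Theorem \ref{cone}), although all Dehn twists may keep an absolutely continuous
spectrum.

Some of our tools have precedents. Generating functions were used for
Clebsch--Gordan problems in \cite{KV}, and beta integrals for completeness proofs in
\cite{DKM}. The family $\SV(P)$ below is an analog of the Baxter operator of
\cite{SS}. The classical counterpart of Theorem \ref{main} is the decomposition of
products of complementary series of $SL(2,\BR)$, see \cite{Re}.

We work on the quantum group side throughout, and we do not construct an equivalence
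with a category of Virasoro modules. The product of two \emph{principal} series is
quoted from \cite{PT} for real $b$, and is not treated for $|b|=1$.

\section{Notation and special functions}

Unless stated otherwise, either $0<b\leq1$, or $|b|=1$ and $0<\arg b<\pi/2$. In both
cases $Q>0$. Let $S=S_b$ be the double sine function. It satisfies
\begin{equation}\label{fe}
S(x+b^{\pm1})=2\sin(\pi b^{\pm1}x)S(x),\qquad S(x)S(Q-x)=1,\qquad
\overline{S(x)}=S(\bar x).
\end{equation}
It is positive on $(0,Q)$, its poles are the points $-mb-n/b$ with $m,n\geq0$, and
$S(x)\sim1/(2\pi x)$ at $0$. With $\kappa=(Q^2+1)/6$,
\begin{equation}\label{asy}
S(x)\sim e^{\mp\frac{\pi i}{2}(x(x-Q)+\kappa)},\qquad \im x\to\pm\infty .
\end{equation}
In particular $|S(x+iy)|\asymp e^{\pi|y|(x-Q/2)}$ for real $x$ and large real $y$.
We put $w(y)=S(Q/2-iy)$. Faddeev's quantum dilogarithm is
$e_b(y)={\rm const}\cdot e^{\pi iy^2/2}/w(y)$. Both functions are unimodular on $\BR$.

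We need two known integrals. If $\re u,\re v>0$ and $|\re\xi|<\re(Q-u-v)$, then
\cite{FKV,PT}
\begin{equation}\label{Ram}
\int_\BR dz\;e^{\pi\xi z}S(u+iz)S(v-iz)
=e^{\frac{\pi i}{2}\xi(u-v)}S(u+v)\,
S\big(\tfrac{Q-u-v+\xi}{2}\big)S\big(\tfrac{Q-u-v-\xi}{2}\big).
\end{equation}
Let $d\nu(s)=4\sinh(2\pi bs)\sinh(2\pi b^{-1}s)\,ds$. If $\re a_j>0$ and
$\re\sum a_j<Q$, then \cite{Ru,St}
\begin{equation}\label{AW}
\int_0^\infty d\nu(s)\prod_{j=0}^3S(a_j+is)S(a_j-is)
=\frac{\prod_{j<l}S(a_j+a_l)}{S(a_0+a_1+a_2+a_3)}\,.
\end{equation}
We abbreviate
\[
[x]_\be:=S(x+\be-Q/2)\,S(x-\be+Q/2),
\]
and regard $\nu$ as a measure in $\be=Q/2+is$. Scalar products are antilinear in the
first argument. Tensor factors are numbered from left to right.

\section{The modular double}

\subsection{Principal and complementary series}

A weight $\al$ is \emph{principal} if $\al\in Q/2+i\BR_{\geq0}$, and \emph{light} if
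$\al\in(0,Q/2)$. In both cases
\begin{equation}
W_\al(p):=[Q/2-ip]_\al=\frac{S(\al-ip)}{S(\al+ip)}
\end{equation}
is unimodular on $\BR$, and $W_\al(p)W_\al(-p)=1=W_\al(0)$. Let $\spp$ be
multiplication by $p$ on $L^2(\BR)$, and $\sx=\frac{i}{2\pi}\partial_p$. The
representation $\CP_\al$ is the triple of self-adjoint operators
\begin{equation}
\spp,\qquad \se=\sx,\qquad \sff=-W_\al(\spp)\,\sx\,W_\al(\spp)^{-1}.
\end{equation}
The usual generators are $K=e^{-\pi b\spp}$, $E=e^{2\pi b\se}$ and
$F=e^{2\pi b\sff}$, with $E$ and $F$ rescaled by $2\sin\pi b^2$. By \eqref{fe},
\[
F=e^{-\pi b\sx}\big(2\cosh2\pi b\spp+2\cos\pi b(Q-2\al)\big)e^{-\pi b\sx},
\]
so this is the Whittaker model used in \cite{NT}. Replacing $b$ by $b^{-1}$ in the
exponentials gives the other half of the modular double. Equivalences, commutants and
direct integrals will always refer to the triple $(\spp,\se,\sff)$.

\begin{lem}\label{sep}
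The functions $\be\mapsto W_\be(P)$, $P\in\BR$, separate weights. A bounded operator
on $\int^\oplus\CP_\be\ot M_\be$ which commutes with the triple has the form
$\int^\oplus1\ot\mathsf O_\be$.
\end{lem}
\begin{proof}
The poles of $W_\be$ closest to the real axis are $-i\be$ and, for principal $\be$,
also $-i(Q-\be)$. They determine $\be$. An operator commuting with $\spp$ and $\se$
acts only on $\int^\oplus M_\be$. If it commutes with $e^{it\sff}e^{it\se}$ for all
$t$, it commutes with all ratios $W_\be(P)/W_\be(P')$. These generate the diagonal
algebra.
\end{proof}

\subsection{Tensor products}

The co-product is $\Delta(K)=K\ot K$ and $\Delta(Y)=Y\ot K+K^{-1}\ot Y$ for $Y=E,F$.
The sums are defined as operators through conjugation by a flip \cite{BT,FK,NT}. In
symmetric form, the tensor product of two triples is $\spp=\spp_1+\spp_2$ together with
\begin{equation}\label{cop}
\begin{aligned}
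\se&=w(\sy)^{-1}\Big(\tfrac{\se_1+\se_2}{2}+\tfrac{\spp_1-\spp_2}{4}\Big)w(\sy),
&\sy&=\se_2-\se_1+\tfrac12\spp,\\
\sff&=w(\sy')^{-1}\Big(\tfrac{\sff_1+\sff_2}{2}+\tfrac{\spp_1-\spp_2}{4}\Big)w(\sy'),
&\sy'&=\sff_1-\sff_2-\tfrac12\spp.
\end{aligned}
\end{equation}
Exponentiating and using $w(y+ib/2)/w(y-ib/2)=2\cosh\pi by$ gives back $\Delta(E)$
and $\Delta(F)$.

The involution $(\spp,\se,\sff)\mapsto(-\spp,\sff,\se)$ reverses the order of the
factors in \eqref{cop}. On $\CP_\al$ it is implemented by the unitary
$\psi(p)\mapsto W_\al(p)\psi(-p)$. Therefore $\CP_{\al_1}\ot\CP_{\al_2}$ and
$\CP_{\al_2}\ot\CP_{\al_1}$ have the same decomposition.

\subsection{The R-operator}\label{Rop}

Let
\begin{equation}\label{R}
\SR_{12}=e^{-\pi i\spp_1\spp_2}\,e_b(\se_1+\sff_2)\,e^{-\pi i\spp_1\spp_2},
\qquad \theta_\al=e^{2\pi i\al(Q-\al)}.
\end{equation}
For real $b$ and principal weights the following is known \cite{PT,BT}, see also
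\cite{NT}.
\begin{itemize}
\item[(a)] $\CP_{\al_1}\ot\CP_{\al_2}\simeq\int^\oplus d\nu(\be)\,\CP_\be$.
\item[(b)] The tensor product is associative. The operator $\SR_{12}$ followed by the
permutation intertwines $\CP_{\al_1}\ot\CP_{\al_2}$ with $\CP_{\al_2}\ot\CP_{\al_1}$.
One has $\SR_{(12)3}=\SR_{13}\SR_{23}$ and $\SR_{1(23)}=\SR_{13}\SR_{12}$.
\item[(c)] $\SR_{21}\SR_{12}$ acts on the component $\CP_\be$ by
$\theta_{\al_1}\theta_{\al_2}/\theta_\be$.
\end{itemize}

\begin{lem}\label{cont}
Statement {\rm(b)} holds for all weights and in both regimes of $b$.
\end{lem}
\begin{proof}
Write $\al_j=Q/2+is_j$, and let $\Omega$ be the connected complex domain $\re b>0$,
$|\im s_j|<\re Q/2$. The functions $w^{\pm1}$, $e_b^{\pm1}$ and $W_{\al_j}^{\pm1}$
depend holomorphically on the point of $\Omega$. By \eqref{asy} they are bounded on
$\BR$, locally uniformly in $\Omega$. Each assertion in (b), stated for the unitary
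groups generated by $\spp,\se,\sff$, is an identity between two finite products. The
factors are parameter-independent unitaries and functions from this list, evaluated on
fixed linear combinations of the $\spp_j,\sx_j$. Both sides are thus holomorphic on
$\Omega$, and they agree for real $b,s_j$.
\end{proof}

The pure braid group therefore acts unitarily on
$\CP_{\al_1}\ot\dots\ot\CP_{\al_n}$ and commutes with the modular double. For equal
weights the full braid group $B_n$ acts. For principal weights this is the action on
the quantum Teichm\"uller space of a disc with $n$ holes \cite{NT}. A light weight
corresponds to an imaginary boundary length, that is, to a cone point.

\section{The Clebsch--Gordan maps for light weights}

\subsection{The fusion rule}

\begin{thm}\label{main}
If $\al_1$ and $\al_2$ are light, then
\begin{equation}\label{rule}
\CP_{\al_1}\ot\CP_{\al_2}\;\simeq\;\int^\oplus_{Q/2+i\BR_+}d\nu(\be)\;\CP_\be
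\;\oplus\bigoplus_{\substack{m\geq0\\ \be_m\in(0,Q/2)}}\CP_{\be_m},
\qquad\be_m=\al_1+\al_2+mb .
\end{equation}
If one weight is light and the other principal, the same holds without discrete terms.
\end{thm}

For $|b|=1$ only $m=0$ can occur. The proof takes up Sections \ref{flip} to
\ref{mixed}.

\subsection{Removing the flip}\label{flip}

Use the variables $P=p_1+p_2$ and $k=(p_2-p_1)/2$. Their conjugate operators are
$\SX=(\sx_1+\sx_2)/2$ and $\sz=\sx_2-\sx_1$. Thus $L^2(\BR^2)=L^2(\BR,dP)\ot\CM$ with
$\CM=L^2(\BR,dk)$. We also describe vectors in $\CM$ by
$\psi(z)=\int dk\,e^{2\pi ikz}\psi(k)$. Define unitary operators on $\CM$ by
\begin{equation}
\SA(P)=e^{-\pi iPk}\,w(\sz+P)^{-1},\qquad
\SB(P)=W_{\al_1}(p_1)W_{\al_2}(p_2)\,\SA(-P),
\end{equation}
where $p_1=P/2-k$ and $p_2=P/2+k$. Conjugation by $e^{\pi iPk}$ sends $\SX$ to
$\SX+k/2$ and $\sz$ to $\sz+P/2$. So \eqref{cop} becomes
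\[
\se=\SA\,\SX\,\SA^{-1},\qquad \sff=-\SB\,\SX\,\SB^{-1}.
\]
Operators independent of $P$ commute with $\SX$. Hence $\SA^{-1}$ maps the triple to
\begin{equation}
\big(P,\;\SX,\;-\SV\,\SX\,\SV^{-1}\big),\qquad
\SV(P):=\SA(P)^{-1}\SB(P)\SB(0)^{-1}\SA(0).
\end{equation}
Let $\mu$ be a measure on the set of weights. The tensor product is equivalent to
$\int^\oplus d\mu(\be)\,\CP_\be$ if and only if there is a unitary
$\SC:\CM\to L^2(\mu)$ with
\begin{equation}\label{goal}
\SC\,\SV(P)\,\SC^{-1}=W_\be(P)\qquad\text{for all }P\in\BR .
\end{equation}
The Clebsch--Gordan map is then $(1\ot\SC)\cdot\SA^{-1}$. The operator $\SA$ is the
flip $\mathsf T_{12}$ of \cite{NT} in symmetric form. Equation \eqref{goal} will show
that $\SV(P)$ is a function of the Casimir, which \cite{NT} identifies with the length
operator of the curve around the two holes.

\subsection{Generating vectors}

For $\re r_1,\re r_2>0$ and $\re(r_1+r_2)<Q/2$ let
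\begin{equation}
\phi_{r_1,r_2}(z)=e^{\frac{\pi i}{2}(r_1^2-r_2^2)}\,e^{\pi(r_2-r_1)z}\,
S(Q/2-r_1-r_2-iz).
\end{equation}
This function is smooth. Its modulus is of order $e^{-2\pi z\re r_1}$ at $+\infty$ and
$e^{2\pi z\re r_2}$ at $-\infty$.

\begin{lem}\label{total}
Let $\al$ be light. As $r$ runs through any open subinterval of $(0,Q/2-\al)$, the
vectors $\phi_{\al,r}$ span a dense subspace of $\CM$.
\end{lem}
\begin{proof}
The vector $\phi_{\al,r}$ is holomorphic in the strip $0<\re r<Q/2-\al$. The closed
span therefore contains $\phi_{\al,r+i\tau}$ for all real $\tau$. This function is a
nonzero multiple of $e^{-\pi iz^2/2}g(z+\tau)$, where
$g(z)=e^{\pi iz^2/2}\phi_{\al,r}(z)$. As $g$ decays exponentially, its Fourier transform
is analytic, hence nonzero almost everywhere. So the translates of $g$ are total.
\end{proof}

Now let both weights be light, and put
\[
\begin{aligned}
\psi_r&=e^{\pi i\al_1r}\phi_{\al_1,r},&&0<r<\min(\al_2,Q/2-\al_1),\\
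\chi_t&=e^{\pi i\al_2t}\phi_{\al_2,t},&&0<t<\min(\al_1,Q/2-\al_2).
\end{aligned}
\]

\begin{propn}\label{gram}
We have
\begin{equation}\label{G1}
\langle\psi_r,\psi_{\tilde r}\rangle=\frac{S(2\al_1)S(r+\tilde r)}{S(2\al_1+r+\tilde r)},
\qquad
\langle\chi_t,\chi_{\tilde t}\rangle=\frac{S(2\al_2)S(t+\tilde t)}{S(2\al_2+t+\tilde t)},
\end{equation}
and, for real $P$,
\begin{equation}\label{G2}
\langle\psi_r,\SA(P)^{-1}\SB(P)\chi_t\rangle=
\frac{S(\al_1+t)S(\al_2+r)}{S(\al_1+\al_2+r+t)}\;
\frac{S(r+t+iP)S(\al_1+\al_2-iP)}{S(\al_1+r+iP)S(\al_2+t+iP)}\,.
\end{equation}
\end{propn}
The calculation is given in Appendix \ref{appA1}.

\subsection{The spectral measure}

Put $a=\al_1+\al_2-Q/2\in(-Q/2,Q/2)$, and define
\begin{equation}
\mu=[a]_\be\,\nu+\sum_{\be_m\in(0,Q/2)}\rho_m\,\delta_{\be_m},\qquad
\rho_m=\frac{S(2\be_m)}{\prod_{j=1}^m4\sin(\pi b^2j)\sin\pi b(Q-2\be_m+jb)}\,.
\end{equation}

\begin{propn}\label{meas}
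The density $[a]_\be$ is positive $\nu$-almost everywhere, and all $\rho_m$ are
positive. If $\re a_j>\max(0,-a)$ and $\re(a+a_1+a_2+a_3)<Q$, then
\begin{equation}\label{AWd}
\int d\mu(\be)\,[a_1]_\be[a_2]_\be[a_3]_\be
=\frac{\prod_jS(a+a_j)\,\prod_{j<l}S(a_j+a_l)}{S(a+a_1+a_2+a_3)}\,.
\end{equation}
If $x$ is real and $\max(0,-a)<x<Q-\max(0,-a)$, then $[x]_\be>0$ on the support of
$\mu$.
\end{propn}
This is proved in Appendix \ref{appA2}.

\subsection{Construction of the Clebsch--Gordan maps}

Let
\[
a'=\al_1-\al_2+Q/2,\qquad r'=Q/2-\al_1-r,\qquad t'=Q/2-\al_2-t .
\]
The numbers $a'$, $Q-a'$, $r'$ and $t'$ all lie in the interval described in
Proposition \ref{meas}. Note that $[Q-a']_\be=[a']_\be^{-1}$. We define
\begin{equation}\label{Cdef}
\begin{aligned}
\SC\psi_r&=n_r\,[r']_\be\,[a']_\be^{1/2},& n_r&=S(\al_2+r)/S(\al_2-r),\\
\SC'\chi_t&=n'_t\,[t']_\be\,[a']_\be^{-1/2},& n'_t&=S(\al_1+t)/S(\al_1-t).
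\end{aligned}
\end{equation}
Take $(a_1,a_2,a_3)=(a',r',\tilde r')$ in \eqref{AWd}. We have
\[
a+a'=2\al_1,\qquad a+r'=\al_2-r,\qquad a'+r'=Q-\al_2-r,
\]
and the sum of the four parameters is $Q-r-\tilde r$. By the reflection formula in
\eqref{fe}, the integral equals
$\langle\psi_r,\psi_{\tilde r}\rangle/(n_rn_{\tilde r})$. Lemma \ref{total} now shows
that $\SC$ extends to an isometry $\CM\to L^2(\mu)$. Exchanging $\al_1$ and $\al_2$
gives the same for $\SC'$.

\subsection{The intertwining property and completeness}\label{compl}

Take $(a_1,a_2,a_3)=(r',t',Q/2-iP)$ in \eqref{AWd}. The real part of the sum of the four
parameters is $Q-r-t<Q$. We obtain
\[
\int d\mu\,[r']_\be[t']_\be W_\be(P)=
\frac{S(\al_2-r)S(\al_1-t)}{S(\al_1+\al_2+r+t)}\;
\frac{S(r+t+iP)S(\al_1+\al_2-iP)}{S(\al_1+r+iP)S(\al_2+t+iP)}\,.
\]
After multiplication by $n_rn'_t$ this is \eqref{G2}. Both families of vectors are
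total, so
\begin{equation}\label{compress}
\SA(P)^{-1}\SB(P)=\SC^*\,W_\be(P)\,\SC'.
\end{equation}
The left side is unitary. This forces multiplication by $W_\be(P)$ to map the range of
$\SC'$ onto the range of $\SC$. Taking $P=0$ shows that the two ranges coincide, so they
are invariant under all $W_\be(P)^{\pm1}$. By Lemma \ref{sep}, the common range consists
of the functions supported in some measurable set. It contains $\SC\psi_r$, which
vanishes nowhere. Hence $\SC$ and $\SC'$ are unitary, and \eqref{compress} implies
\eqref{goal}. This proves \eqref{rule}.

\subsection{One principal factor}\label{mixed}

By symmetry we may assume that $\al_1$ is the light weight. Fix
$r,\tilde r\in(0,Q/2-\al_1)$. For $\al_2\in(Q/2-\al_1,Q/2)$ there are no discrete terms,
and we have shown that
\begin{equation}\label{ac}
\langle\psi_r,\SV(P)\psi_{\tilde r}\rangle=n_rn_{\tilde r}\int d\nu(\be)\;
W_\be(P)\,[r']_\be[\tilde r']_\be[a]_\be[a']_\be\,.
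\end{equation}
The vectors $\psi_r$ do not depend on $\al_2$. The left side is therefore holomorphic in
the strip $|\re\al_2-Q/2|<\al_1$, as in Lemma \ref{cont}. So is the right side. Indeed,
$n_r=S(\al_2+r)S(Q-\al_2+r)$, both $a$ and $a'$ have positive real part, and the
integrand, including the density of $\nu$, is $O(e^{-2\pi(r+\tilde r)s})$. Thus
\eqref{ac} holds for principal $\al_2$.

For such $\al_2$ we have $a'=\bar a$. Hence $[a]_\be[a']_\be=|[a]_\be|^2>0$, and also
$n_r>0$. By \eqref{ac} with $P=0$, the rule
$\SC\psi_r=n_r[r']_\be\,|[a]_\be|$ defines an isometry into $L^2(\nu)$. By \eqref{ac} for
general $P$ we have $\SV(P)=\SC^*W_\be(P)\SC$. The argument of Section \ref{compl} shows
that $\SC$ is unitary. Theorem \ref{main} is proved.\hfill$\square$

\subsection{The fusion operation}

Let $b$ be real. Theorem \ref{main} and statement (a) of Section \ref{Rop} then cover all
pairs of weights. So the direct integrals of the $\CP_\al$ are closed under tensor
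products, where $\al$ now ranges over all unitary Virasoro weights $h>0$.

The two bracketings of three factors define the same triple, by Lemma \ref{cont}. Compose
the Clebsch--Gordan maps for one bracketing with the inverse of those for the other. By
Lemma \ref{sep} the result is a family of \emph{unitary} fusion operators between
multiplicity spaces, indexed by the total weight. Discrete terms are included in both
channels. The pentagon equation holds because its two sides compare the same two
decompositions of a fourfold product.

In both regimes of $b$, iterating Theorem \ref{main} gives the discrete part of a product
of $n\geq2$ light factors. It consists of the $\CP_{\al_1+\dots+\al_n+mb}$ with light
weight, each with multiplicity $\binom{m+n-2}{n-2}$. This is the number of chains
$0\leq m_2\leq\dots\leq m_n=m$.

\section{Braid groups in quantum Teichm\"uller theory}

\subsection{Dehn twists}

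\begin{propn}\label{twist}
Statement {\rm(c)} of Section \ref{Rop} holds in all cases of Theorem \ref{main}, on the
discrete components as well. The Dehn twist around consecutive light factors
$\al_j,\dots,\al_l$ acts on a component $\CP_\gamma$ of their product by
$\theta_{\al_j}\cdots\theta_{\al_l}/\theta_\gamma$.
\end{propn}
\begin{proof}
By \eqref{asy}, $e^{2\pi i(P^2-\kappa)}W_\be(P)^2\to\theta_\be^{-1}$ as $P\to+\infty$.
Whenever \eqref{goal} holds, (c) is therefore equivalent to
\[
\SA^{-1}\SR_{21}\SR_{12}\,\SA=\theta_{\al_1}\theta_{\al_2}\;1\ot
\lim_{P\to+\infty}e^{2\pi i(P^2-\kappa)}\SV(P)^2,
\]
with a weak limit on the right. This is known on the real points of $\Omega$. The
operators under the limit are holomorphic on $\Omega$. They are bounded uniformly in $P$,
locally uniformly on $\Omega$. By Vitali's theorem the limit exists on $\Omega$ and is
holomorphic, so the identity holds on all of $\Omega$.

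The twist around $\al_j,\dots,\al_l$ is the twist around $\al_j,\dots,\al_{l-1}$, times
the double braiding of their product with $\CP_{\al_l}$. The second assertion follows by
induction, using Lemma \ref{cont}.
\end{proof}

On principal components $\theta_\gamma$ is a constant times $e^{2\pi is^2}$. They
contribute absolutely continuous spectrum, and the discrete components contribute
eigenvalues.

\subsection{Irreducible subrepresentations}

Let $n\geq3$, let $\al_1,\dots,\al_{n-1}$ be light, and let $\al_n$ be principal. Apply
Theorem \ref{main} repeatedly, starting from the right. This gives
\begin{equation}\label{dec}
\CP_{\al_1}\ot\dots\ot\CP_{\al_n}\simeq\int^\oplus d\nu(\be)\;\CP_\be\ot M_\be,
\qquad M_\be=L^2(\BR_+^{n-2}).
\end{equation}
By Lemma \ref{sep}, the pure braid group acts on almost every $M_\be$.

\begin{thm}\label{irred}
If $\al_1+\dots+\al_{n-1}<Q/2$, then for almost every $\be$ the representation of the pure
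braid group on $M_\be$ contains an infinite-dimensional irreducible subrepresentation.
\end{thm}
\begin{proof}
Let $\Pi=\int^\oplus1\ot\Pi_\be$ be the projection onto the span of the eigenvectors of
the twist around the first $n-1$ factors. By Proposition \ref{twist}, its range is
$\bigoplus_{j=1}^N\CP_{\gamma_j}\ot\CP_{\al_n}$. Here the $\CP_{\gamma_j}$ are the discrete
components of the product of the first $n-1$ factors, and $1\leq N<\infty$. By Theorem
\ref{main} this range is equivalent to $\int^\oplus d\nu\,\CP_\be\ot\mathbb C^N$. So
$\Pi_\be$ has rank $N$ for almost every $\be$.

Let $\mathcal N_\be$ be the von Neumann algebra generated by the pure braids on $M_\be$.
It contains $\Pi_\be$, which is the spectral projection of a group element for a finite
set of eigenvalues. The algebra $\Pi_\be\mathcal N_\be\Pi_\be$ is nonzero and
finite-dimensional, so $\mathcal N_\be$ has a minimal projection. Any nonzero vector in
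the range of a minimal projection generates an irreducible subrepresentation.

Finally, consider the twist around the last two factors. It acts on $M_\be$ as a constant
times $e^{-2\pi is^2}$, where $s$ is one of the coordinates in \eqref{dec}. It has no
eigenvectors, so $M_\be$ has no nonzero finite-dimensional subrepresentation.
\end{proof}

\subsection{The limit $c\to1$}

Now let $|b|=1$ and $Q\to0$. The range of weights in the next theorem includes
$\al=Q/2$, the weight of an ordinary puncture.

\begin{thm}\label{cone}
Let $\al\in[Q/4,Q/2]$. There are unit vectors $v_Q\in\CP_\al$ such that
\[
\|\sigma\cdot v_Q^{\ot n}-v_Q^{\ot n}\|\to0\qquad\text{as }Q\to0
\]
for every $n$ and every $\sigma\in B_n$, uniformly in $\al$. Consequently there is
$c_0>1$ such that, for $1<c<c_0$ and $n\geq3$, the representation of $B_n$ on
$\CP_\al^{\ot n}$ is not weakly contained in the regular representation. If $\al<Q/2$,
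every Dehn twist around two or more points nevertheless has purely absolutely continuous
spectrum.
\end{thm}
\begin{proof}
Let $\lambda=\log(1/Q)/(\pi Q)$ and $\eta=W_\al'/(2\pi iW_\al)$, so that
$\sff=-\sx-\eta(\spp)$. In Appendix \ref{appB} we show that
\begin{align}
|e_b(y)-1|&\leq C\,Q^{-1}e^{\pi Qy}&&\text{for }y\leq-1/Q,\label{est1}\\
\eta(p)&=2\lambda+O(1/Q)&&\text{for }|p|\leq Q,\label{est2}
\end{align}
with absolute constants. Fix a unit vector $g\in C_c^\infty(-1,1)$ and let
$v_Q(p)=Q^{-1/2}g(p/Q)$. Then $\|\sx v_Q\|=O(1/Q)$, and \eqref{est2} gives
\[
\|(\se_1+\sff_2+2\lambda)\,v_Q\ot v_Q\|=O(1/Q).
\]
Consider the spectral measure of $\se_1+\sff_2$ in the state $v_Q\ot v_Q$. By Chebyshev's
inequality, the set $y>-3\lambda/2$ has mass $O(\log^{-2}(1/Q))$. On the complement,
\eqref{est1} gives $|e_b(y)-1|\leq CQ^{1/2}$. Hence $e_b(\se_1+\sff_2)$ moves
$v_Q\ot v_Q$ by $o(1)$. The factor $e^{-\pi i\spp_1\spp_2}$ moves it by at most
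$\pi Q^2$, and the permutation fixes it. By \eqref{R} the first assertion holds for the
generators of $B_n$, hence for all braids.

The group $B_3$ is not amenable. So there is $\delta>0$ such that, in any representation
weakly contained in the regular one, each unit vector is moved by at least $\delta$ by one
of the two generators. For small $Q$ the vector $v_Q^{\ot n}$ violates this. Weak
containment in the regular representation passes to subgroups, which gives the second
assertion for all $n\geq3$.

For $Q/4\leq\al<Q/2$ no discrete terms appear in any power of $\CP_\al$. Every Dehn twist
is conjugate to a twist around consecutive points, so the last assertion follows from
Proposition \ref{twist}.
\end{proof}

We do not know whether the matrix coefficients of these representations vanish at infinity
on $B_n$. If they do for $c$ arbitrarily close to $1$, Theorem \ref{cone} would imply that
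the braid groups have the Haagerup property.

\appendix

\section{Calculation of scalar products}

\subsection{Proof of Proposition \ref{gram}}\label{appA1}

Let $r_1,r_2,t_1,t_2>0$ with $r_1+r_2<Q/2$ and $t_1+t_2<Q/2$. Apply \eqref{Ram} with
$u=Q/2+iP$, $v=Q/2-r_1-r_2$ and $\xi=r_2-r_1-2ik$. This gives
\begin{equation}\label{star}
\big(\SA(P)\phi_{r_1,r_2}\big)(k)=e^{\pi(r_1p_2-r_2p_1)}\,
\frac{S(r_1-ip_1)S(r_2-ip_2)}{S(r_1+r_2-iP)}\,.
\end{equation}
Apply it again with $u=Q/2-r_1-r_2$, $v=Q/2-t_1-t_2$ and $\xi=r_2-r_1+t_2-t_1$. This gives
\begin{equation}\label{G}
\langle\phi_{r_1,r_2},\phi_{t_1,t_2}\rangle=G:=e^{\pi i(r_2t_1-r_1t_2)}\,
\frac{S(r_1+t_1)S(r_2+t_2)}{S(r_1+r_2+t_1+t_2)}\,.
\end{equation}
The formulae \eqref{G1} are special cases.

Since $\SA(P)$ is unitary, \eqref{star} and \eqref{G} imply
\begin{multline}\label{Barnes}
\int_\BR dk\;e^{\pi((r_1+t_1)p_2-(r_2+t_2)p_1)}\,
S(r_1+ip_1)S(r_2+ip_2)S(t_1-ip_1)S(t_2-ip_2)\\
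=S(r_1+r_2+iP)\,S(t_1+t_2-iP)\,G .
\end{multline}
This is the hyperbolic form of Barnes' first lemma. Let $\Sigma=r_1+r_2+t_1+t_2$. The
integrand is $O(e^{2\pi|k|(\Sigma-Q)})$. By analyticity, \eqref{Barnes} therefore holds
for all positive parameters with $\Sigma<Q$.

Changing the sign of $P$ at fixed $k$ replaces $(p_1,p_2)$ by $(-p_2,-p_1)$. So
\eqref{star} yields
\begin{align*}
\overline{\SA(P)\psi_r}&=e^{-\pi i\al_1r}\,e^{\pi(\al_1p_2-rp_1)}\,
\frac{S(\al_1+ip_1)S(r+ip_2)}{S(\al_1+r+iP)}\,,\\
\SB(P)\chi_t&=e^{\pi i\al_2t}\,e^{\pi(tp_2-\al_2p_1)}\,W_{\al_1}(p_1)W_{\al_2}(p_2)\,
\frac{S(t+ip_1)S(\al_2+ip_2)}{S(\al_2+t+iP)}\,.
\end{align*}
In the product of these two functions, $W_{\al_j}(p_j)$ turns $S(\al_j+ip_j)$ into
$S(\al_j-ip_j)$. The integral over $k$ is then \eqref{Barnes} with $(r_1,r_2)=(t,r)$ and
$(t_1,t_2)=(\al_1,\al_2)$, for which $\Sigma<Q$. The phase $e^{\pi i(r\al_1-t\al_2)}$ in
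$G$ cancels the two phases above. What remains is \eqref{G2}.\hfill$\square$

\subsection{Proof of Proposition \ref{meas}}\label{appA2}

For $a>0$, equation \eqref{AWd} is \eqref{AW}. In general put $y=\be-Q/2$, and write the
left side of \eqref{AW} as
\[
\frac1{2i}\int dy\;\frac{\prod_{j=0}^3S(a_j+y)S(a_j-y)}{S(2y)S(-2y)},\qquad a_0=a .
\]
The function $1/(S(2y)S(-2y))$ is entire. By continuation in the four parameters, the
identity persists when $\re\sum a_j<Q$. The contour must then have the poles of the
$S(a_j+y)$ on its left and those of the $S(a_j-y)$ on its right.

Let $a<0$ be generic, and move the contour to the imaginary axis. We cross the poles
$y=\pm(a+mb+n/b)$ with $\re(a+mb+n/b)<0$. Since $a>-Q/2$ and $\re b^{-1}\geq Q/2$, we must
have $n=0$. If $|b|=1$, we must also have $m=0$. These poles are simple, and they
correspond to the light $\be_m$.

The integrand is even, so each pair of poles contributes $2\pi$ times the residue at
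$y=\tau/2$, where $\tau=Q-2\be_m$. By \eqref{fe},
\[
2\pi\operatorname*{Res}_{x=-mb}S(x)=\prod_{j=1}^m\frac{-1}{2\sin\pi b^2j},\qquad
\frac{S(-\tau-mb)}{S(-\tau)}=\prod_{j=1}^m\frac{-1}{2\sin\pi b(\tau+jb)}\,.
\]
At this point $S(a-y)=S(-\tau-mb)$, and $1/S(\tau)=S(2\be_m)$. The contribution is thus
$\rho_m\prod_{j=1}^3[a_j]_{\be_m}$. This proves \eqref{AWd} for generic $a$.

The remaining values of $a$ follow by continuity. As $\be_m\to Q/2$ we have
$\rho_m\to0$, because $S(Q)=0$. The density of $[a]_\be\,\nu$ stays bounded near $s=0$,
because the density of $\nu$ has a double zero there.

It remains to check the signs. On the principal line, $[x]_\be=|S(x+is)|^2$ for real $x$.
At $\be_m$, both arguments $x\pm(a+mb)$ lie in $(0,Q)$ when $x$ is in the stated interval.
Clearly $S(2\be_m)>0$. If $m\geq1$, then $b$ is real and $mb<Q/2$. For $1\leq j\leq m$ we
then have
\[
0<b^2j<\tfrac12(1+b^2)\leq1,\qquad
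0<b(\tau+jb)\leq1-(m-1)b^2-2b(\al_1+\al_2)<1 .
\]
So all the sines in $\rho_m$ are positive.\hfill$\square$

\section{Estimates near $c=1$}\label{appB}

For $\im b^2>0$ the quantum dilogarithm has the product representation \cite{FKV}
\[
e_b(y)=\prod_{n\geq0}\frac{1-u_n}{1-\tilde u_n},\qquad
u_n=e^{2\pi ibQ(n+\frac12-iy/Q)},\quad
\tilde u_n=e^{-2\pi ib^{-1}Q(n+\frac12+iy/Q)} .
\]
Let $|b|=1$ and $Q\to0$. Then $ib$ and $-i/b$ are both $-1+O(Q)$.

For real $y$ we have $|u_n|=|\tilde u_n|=e^{\pi Qy}|q|^{2n+1}$, and $1-|q|^2\asymp Q$. If
$y\leq-1/Q$, all $|u_n|$ are at most $e^{-\pi}$. Then
$|\log e_b(y)|\leq C\sum_n|u_n|$, which gives \eqref{est1}.

Now let $|\re y|\leq Q$ and $|\im y|\leq Q/4$. Write $u_n=e^{-\zeta_n}$. Then
$\zeta_n=-2\pi ibQ(n+\xi)$, with $\xi$ bounded and $\re\xi\geq1/4$. For $n\leq1/Q$ we have
$u_n/(1-u_n)=\zeta_n^{-1}+O(1)$. For $n>1/Q$ this quotient is $O(e^{-Qn})$. Therefore
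\[
\sum_n\frac{u_n}{1-u_n}=\frac{\log(1/Q)}{-2\pi ibQ}+O(1/Q),\qquad
\sum_n\frac{\tilde u_n}{1-\tilde u_n}=\frac{\log(1/Q)}{2\pi ib^{-1}Q}+O(1/Q),
\]
the second sum being treated in the same way. It follows that
\[
(\log e_b)'(y)=-2\pi b\sum_n\frac{u_n}{1-u_n}
+\frac{2\pi}{b}\sum_n\frac{\tilde u_n}{1-\tilde u_n}=-2\pi i\lambda+O(1/Q).
\]
Finally, $W_\al(p)=w(y_+)w(y_-)$ with $y_\pm=p\pm i(Q/2-\al)$. Hence
\[
\eta(p)=p-\frac1{2\pi i}\big((\log e_b)'(y_+)+(\log e_b)'(y_-)\big)=2\lambda+O(1/Q),
\]
which is \eqref{est2}.

\end{document}
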